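\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A comparison approach to Green's function bounds\\ and ABP estimates with $L_d$ drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krylov's theorem that the Aleksandrov-Bakel'man-Pucci estimate for a uniformly elliptic operator $a^{ij}D_{ij}+b^iD_i$ with $b\in L_d$ holds for source terms in $L_p$ with some $p<d$. We also prove the dual bound for Green's functions. The drift enters the exponent and the constant only through a bound for its $L_d$-norm, which may be large. The main step compares two Green potentials at a single maximum point, using only the classical estimate with $p=d$. This step replaces the stopping times, Monge-Amp\`ere barriers, adjoint solutions, and local reverse H\"older inequalities of the earlier proofs.
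\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and numbers $\delta\in(0,1]$ and $\|b\|\in[0,\infty)$. On a bounded domain $\Omega\subset\bR^d$, consider the operator
\[
\cL u=a^{ij}D_{ij}u+b^iD_iu .
\]
Its coefficients are measurable, the matrix $a=[a^{ij}]$ is symmetric, and
\begin{equation}\label{eq_assume}
\delta|\xi|^2\le a^{ij}(x)\xi_i\xi_j\le\delta^{-1}|\xi|^2\quad(x,\xi\in\bR^d),
\qquad
\|b\|_{L_d(\Omega)}\le\|b\|.
\end{equation}
Our subject is the \textit{maximum principle}
\begin{equation}\label{eq_abp}
\sup_\Omega u_+\le\sup_{\partial\Omega}u_+
+N\diam(\Omega)^{2-d/p}\|(\cL u)_-\|_{L_p(\Omega)}
\end{equation}
with $N=N(d,\delta,\|b\|)$, and its dual form, the \textit{integrability of the Green's function} to the power $p/(p-1)$.

For $p=d$, inequality \eqref{eq_abp} is the Aleksandrov-Bakel'man-Pucci (ABP) estimate; see \cite[Section 9.1]{GT}. Fabes and Stroock \cite{FS} showed that some $p<d$ is admissible when $b=0$. Cabr\'e \cite{Cabre} allowed bounded $b$, and Fok \cite{Fok} allowed $b\in L_{d+\varepsilon}$. The scale-invariant case $b\in L_d$ is due to Krylov \cite{KryAP}, whose probabilistic proof builds on \cite{KrySPA}. Jung and Woo \cite{JW} then gave an analytic proof.

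For $b=0$, Pucci's conjecture on the optimal range of $p$ was recently proved by Chen, Trudinger, and Wang \cite{CTW} and by Hung and Wu \cite{HW}, in both cases with the help of Hessian or Monge-Amp\`ere equations. An extension to $b\in L_{2p}$ is indicated in \cite{CTW}. Since $2p>d$, it does not include $L_d$ drifts.

The purpose of this note is to prove the two main theorems of \cite{JW}, in the same generality, by a simpler argument.

\subsection{\textbf{Comparison approach}}

The proofs in \cite{KryAP} and \cite{JW} both follow the plan of \cite{FS}. They establish a reverse H\"older inequality for the Green's function on balls, and then quote a local form of Gehring's lemma \cite{Gehring,GM}. Both need a lower bound for the solution of $\cL u=-1$ in a ball, or for the corresponding exit time. This bound is obtained by finding annuli on which $b$ is small, an idea of Safonov \cite{Safonov}. Krylov works with the resolvent kernel in $\bR^d$, sums over the excursions of the process between two concentric balls, and then returns to bounded domains. Jung and Woo test adjoint solutions against solutions of two Monge-Amp\`ere equations, iterate over dyadic annuli, and subtract a second Green's function to remove the pole.

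We use one global inequality instead. Let $\cG f$ solve $\cL u=-f$ in $\Omega$ with zero boundary values, and let $\cM$ be the maximal operator. For $f\ge0$ and $\tau>0$, we show that
\begin{equation}\label{eq_intro}
\cG(fI_E)\le N\tau\left(\cG I_E+|E|^{2/d}\right),
\qquad E=\{\cM(f^d)>\tau^d\}.
\end{equation}
Thus, however large $f$ is on $E$, it may be replaced there by the constant $N\tau$, up to an error controlled by $|E|$.

To prove \eqref{eq_intro}, we take a maximum point of $v=\cG(fI_E)-N\tau\cG I_E$ and the largest ball around it that is contained in $E$. In this ball $\cL v=N\tau-f$, while the mean of $f^d$ is at most $(2\tau)^d$. For large $N$, the classical ABP estimate shows that $v$ cannot have a large maximum at the center. This single argument covers the boundary and the drift, and the pole plays no role in it. Choosing for $f$ a power of the Green's function, restricted to a level set, and integrating in $\tau$ then gives the higher integrability.

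Several ideas here have earlier sources. The closest is the excursion argument of \cite[Section 2]{KryAP}, which bounds the potential of a function supported in a ball by the potential of the indicator of the doubled ball. Inequality \eqref{eq_intro} is a counterpart of that bound for a whole level set. The logarithmic integration with which we treat the drift is modeled on Aleksandrov's proof of the case $p=d$ (see \cite[Section 9.1]{GT}), and it takes the place of Safonov's choice of an annulus. Working on level sets of a maximal function and integrating over the levels is familiar from the work of Lewis \cite{Lewis}; see also \cite{FZ}. The final integration is the elementary computation underlying \cite{Gehring}, and we write it out. The approximation argument at the end is standard and is also used in \cite{JW}.

Section \ref{sec_main} states the theorems, Section \ref{sec_aux} recalls the classical estimates that we use, and Section \ref{sec_proofs} contains the proofs.

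\section*{Notation}

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$. A set $A$ has Lebesgue measure $|A|$ and indicator $I_A$. For real numbers, $s\wedge t=\min\{s,t\}$ and $s_\pm=\max\{\pm s,0\}$. Repeated indices are summed. The spaces $L_p$, $W^2_p$, and $W^2_{p,\mathrm{loc}}$ are the usual Lebesgue and Sobolev spaces, and differential equations and inequalities hold almost everywhere. Constants called $N$ may change from line to line. They depend only on $d$, $\delta$, and $\|b\|$ unless other parameters are displayed.

\section{Preliminaries and main results}\label{sec_main}

As in \cite{JW}, a kernel $G_\Omega$ is a \textit{Green's function of $\cL$ in $\Omega$} if, for every $f\in L_d(\Omega)$, the formula
\[
\cG f(x):=\int_\Omega G_\Omega(x,y)f(y)\,dy,\qquad x\in\Omega,
\]
defines an element of $W^2_{d,\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$ such that $\cL\cG f=-f$ in $\Omega$ and $\cG f=0$ on $\partial\Omega$.

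\begin{remark}[Existence for regular coefficients]\label{rmk_exist}
Suppose that $\Omega$ is a ball, $a$ is continuous on $\overline\Omega$, and $b$ is bounded. By \cite[Theorem 9.15]{GT}, for each $f\in L_d(\Omega)$ the equation $\cL u=-f$ has exactly one solution $u\in W^2_d(\Omega)\subset C(\overline\Omega)$ vanishing on $\partial\Omega$. The functional $f\mapsto u(x)$ is bounded on $L_d(\Omega)$ by Theorem \ref{thm_classical} below, so it is given by a kernel. Hence a Green's function exists in this case.
\end{remark}

The following two statements are Theorems 2.2 and 2.4 of \cite{JW}.

\begin{theorem}\label{thm_abp}
There are $d_0\in(d/2,d)$ and $N$, depending only on $d$, $\delta$, and $\|b\|$, such that \eqref{eq_abp} holds for every bounded domain $\Omega$, every $\cL$ satisfying \eqref{eq_assume}, every $p\in[d_0,\infty)$, and every $u\in W^2_{p,\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$.
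\end{theorem}

\begin{theorem}\label{thm_green}
There are $q>d/(d-1)$ and $N$, depending only on $d$, $\delta$, and $\|b\|$, with the following property. If $\cL$ satisfies \eqref{eq_assume} and has a Green's function $G_\Omega$ in a bounded domain $\Omega$, then
\begin{equation}\label{eq_green}
\sup_{x\in\Omega}\|G_\Omega(x,\cdot)\|_{L_q(\Omega)}\le N\diam(\Omega)^{2-d/p},
\qquad \frac1p+\frac1q=1.
\end{equation}
\end{theorem}

It is essential in both theorems that the constants depend on $b$ only through $\|b\|$. Dong and Krylov \cite{DK} treat a larger, Morrey class of drifts by means of $W^2_p$-estimates with $p<d$ for Pucci's equation. They need a smallness condition, however, and for a general $b\in L_d$ the resulting constant depends on more than the norm of $b$. We make no attempt to optimize $d_0$ or $q$.

\section{Auxiliary estimates}\label{sec_aux}

We need two textbook results. The first concerns the maximal function
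\[
\cM\phi(x)=\sup_{r>0}\frac1{|B_r|}\int_{B_r(x)}|\phi|\,dy .
\]
It combines the lower semicontinuity of $\cM\phi$, Lebesgue's differentiation theorem, and the weak $(1,1)$ inequality; see \cite[Chapter I, \S1]{Stein}.

\begin{lemma}\label{lem_max}
Let $0\le f\in L_d(\bR^d)$ and $\tau>0$. The set $E=\{\cM(f^d)>\tau^d\}$ is open, contains almost every point of $\{f>\tau\}$, and satisfies
\[
|E|\le N(d)\,\tau^{-d}\int_{\bR^d}f^d\,dx .
\]
\end{lemma}

The second is the classical ABP estimate.

\begin{theorem}\label{thm_classical}
Let $U$ be a bounded open set, let $a$ be as in \eqref{eq_assume}, and let $\beta$ be a vector field with $\|\beta\|_{L_d(U)}\le\Lambda$. Suppose that $w\in W^2_{d,\mathrm{loc}}(U)\cap C(\overline U)$ and $F\in L_d(U)$ satisfy $a^{ij}D_{ij}w+\beta^iD_iw\ge-F$ in $U$. Then
\[
\sup_Uw\le\sup_{\partial U}w+N(d,\delta,\Lambda)\diam(U)\|F\|_{L_d(U)} .
\]
\end{theorem}

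This is \cite[Theorem 9.1]{GT}, applied to $w-\sup_{\partial U}w$ on each component of $U$ after a dilation to diameter one. The case $F=0$ is the weak maximum principle.

In particular, if a Green's function exists, then $\cG f\ge0$ for $f\ge0$, and $|\cG f|\le N\diam(\Omega)\|f\|_{L_d(\Omega)}$ for all $f\in L_d(\Omega)$. By duality, this can be restated as follows.

\begin{corollary}\label{cor_classical}
If $G_\Omega$ is a Green's function of $\cL$ in $\Omega$ and $x\in\Omega$, then $G_\Omega(x,\cdot)\ge0$ almost everywhere and
$\|G_\Omega(x,\cdot)\|_{L_{d/(d-1)}(\Omega)}\le N\diam(\Omega)$.
\end{corollary}

\section{Proofs of the main results}\label{sec_proofs}

We prove \eqref{eq_intro} in Section \ref{sec_key}. In Section \ref{sec_end} we deduce Theorem \ref{thm_green} from it, and then Theorem \ref{thm_abp}.

\subsection{\textbf{Key estimate for Green potentials}}\label{sec_key}

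\begin{proposition}\label{prop_key}
Suppose that $\cL$ has a Green's function in $\Omega$. Let $0\le f\in L_d(\Omega)$ be extended by zero to $\bR^d$, let $\tau>0$, and set $E=\{x\in\bR^d:\cM(f^d)(x)>\tau^d\}$. Then
\[
\cG(fI_E)\le N\tau\left(\cG I_E+|E|^{2/d}\right)\quad\text{in }\Omega,
\]
where $N=N(d,\delta,\|b\|)$.
\end{proposition}

\begin{proof}
Replacing $f$ by $f/\tau$, we assume that $\tau=1$. Put $\rho=(|E|/|B_1|)^{1/d}$, which is finite by Lemma \ref{lem_max}. Let $T=T(d,\delta,\|b\|)>1$ be a constant to be fixed below, and let $K=2dT/\delta$. For a compact set $S\subset E\cap\Omega$, define
\[
v=\cG(fI_S)-K\cG I_E,\qquad m=\max_{\overline\Omega}v .
\]
It suffices to show that $m\le T\rho^2$, because we may then let $S$ increase to the open set $E\cap\Omega$ and use monotone convergence. Suppose instead that $m>T\rho^2$.

\medskip\noindent\emph{A ball around the maximum point.}
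We have $\cL v=KI_E-fI_S$. Thus $\cL v\ge0$ in $\Omega\setminus S$, while $v=0<m$ on $\partial\Omega$. By the weak maximum principle, $v(x_0)=m$ for some $x_0\in S$.

Let $z$ be a point of $\bR^d\setminus E$ nearest to $x_0$, and let $r=|z-x_0|>0$. Then $B_r(x_0)\subset E$, so $r\le\rho$. Since $\cM(f^d)(z)\le1$, the set $U=\Omega\cap B_r(x_0)$ satisfies
\begin{equation}\label{eq_ball}
\cL v\ge K-f\quad\text{in }U,
\qquad
\int_Uf^d\,dx\le\int_{B_{2r}(z)}f^d\,dx\le|B_{2r}| .
\end{equation}

\medskip\noindent\emph{Subtracting a paraboloid.}
For $t\in[1,T]$, let $w=v-t|x-x_0|^2$. Then
\begin{equation}\label{eq_gap}
w(x_0)=m,\qquad w\le m-tr^2\quad\text{on }\partial U .
\end{equation}
On $\partial U\cap\partial B_r(x_0)$ this follows from $v\le m$. On $\partial U\cap\partial\Omega$ it follows from $w\le0$ and $tr^2\le T\rho^2<m$.

Put $\sigma=|Dv|/(4r)$, a function that does not depend on $t$. In $U$ we have $|Dv-Dw|\le2tr$, so $|Dv|\le2|Dw|$ wherever $\sigma>t$. Hence
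\[
|Dv|\le2|Dw|+4r\sigma I_{\{\sigma\le t\}}\quad\text{in }U .
\]
Let $\beta=2|b|\,Dw/|Dw|$, with $\beta=0$ where $Dw=0$, so that $\|\beta\|_{L_d(U)}\le2\|b\|$. Using \eqref{eq_ball} and $2t\tr a\le K$, we find that in $U$
\begin{align*}
a^{ij}D_{ij}w+\beta^iD_iw
&=\cL v-2t\tr a-b^iD_iv+2|b||Dw|\\
&\ge-f-4r|b|\sigma I_{\{\sigma\le t\}} .
\end{align*}
The last expression belongs to $L_d(U)$. Theorem \ref{thm_classical}, together with \eqref{eq_ball} and \eqref{eq_gap}, gives
\[
tr^2\le Nr\left(r+r\big\||b|\sigma I_{\{\sigma\le t\}}\big\|_{L_d(U)}\right).
\]
Therefore
\begin{equation}\label{eq_t}
t^d\le N_0\left(1+\int_U|b|^d\sigma^dI_{\{\sigma\le t\}}\,dx\right),\qquad1\le t\le T,
\end{equation}
where $N_0=N_0(d,\delta,\|b\|)>0$ does not depend on $T$.

\medskip\noindent\emph{Integration in $t$.}
Multiply \eqref{eq_t} by $t^{-d-1}$ and integrate over $(1,T)$. Since $s^d\int_s^\infty t^{-d-1}\,dt=1/d$ for every $s>0$, Fubini's theorem yields
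\[
\log T\le\frac{N_0}{d}\left(1+\|b\|^d\right).
\]
The choice $T=\exp\big(N_0(1+\|b\|^d)\big)$ makes this false. For this $T$ we thus have $m\le T\rho^2$, as required.
\end{proof}

\subsection{\textbf{Proofs of Theorem \ref{thm_abp} and Theorem \ref{thm_green}}}\label{sec_end}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_green}}]
Let $R=\diam(\Omega)$. The operator with coefficients $a(Rx)$ and $Rb(Rx)$ satisfies \eqref{eq_assume} in $R^{-1}\Omega$ and has the Green's function $R^{d-2}G_\Omega(Rx,Ry)$. Since $2-d+d/q=2-d/p$, we may assume that $R=1$.

Fix $x\in\Omega$ and put $h=G_\Omega(x,\cdot)^{1/(d-1)}$. By Corollary \ref{cor_classical},
\begin{equation}\label{eq_h}
\int_\Omega h^d\,dy\le N .
\end{equation}

\medskip\noindent\textbf{Step 1: An inequality for level sets.}
For $\tau>0$, let $\Phi(\tau)=\int_{\{h>\tau\}}h^d\,dy$. We apply Proposition \ref{prop_key} to $f=hI_{\{h>\tau\}}$ at the point $x$. By Lemma \ref{lem_max} and \eqref{eq_h}, we have $fI_E=f$ almost everywhere and
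\[
|E|\le N\tau^{-d}\Phi(\tau)\le N\tau^{-d}.
\]
As $G_\Omega(x,\cdot)=h^{d-1}$, it follows that for every $\kappa\in(0,1)$,
\begin{align*}
\Phi(\tau)=\cG(fI_E)(x)
&\le N\tau\int_{E\cap\Omega}h^{d-1}\,dy+N\tau|E|^{2/d}\\
&\le N\tau\int_{\{h>\kappa\tau\}}h^{d-1}\,dy+N\tau(\kappa\tau)^{d-1}|E|+N\tau^{-1}\\
&\le N\tau\int_{\{h>\kappa\tau\}}h^{d-1}\,dy+N\kappa^{d-1}\Phi(\tau)+N\tau^{-1}.
\end{align*}
Fix $\kappa=\kappa(d,\delta,\|b\|)$ so that $N\kappa^{d-1}\le1/2$ in the last line. Then
\begin{equation}\label{eq_level}
\Phi(\tau)\le N_1\tau\int_{\{h>\kappa\tau\}}h^{d-1}\,dy+N_1\tau^{-1},
\qquad N_1=N_1(d,\delta,\|b\|).
\end{equation}

\medskip\noindent\textbf{Step 2: Integration in $\tau$.}
For $\varepsilon\in(0,1/2]$ and $k>1$, let $J_k=\int_\Omega h^d(h\wedge k)^\varepsilon\,dy$. This is finite by \eqref{eq_h}. Multiplying \eqref{eq_level} by $\varepsilon\tau^{\varepsilon-1}$, integrating over $(1,k)$, and using Fubini's theorem on both sides, we obtain
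\begin{align*}
J_k-\int_\Omega h^d\,dy
&\le\int_1^k\varepsilon\tau^{\varepsilon-1}\Phi(\tau)\,d\tau\\
&\le N_1\varepsilon\int_\Omega h^{d-1}\Big(\frac h\kappa\wedge k\Big)^{1+\varepsilon}dy+\frac{N_1\varepsilon}{1-\varepsilon}
\le N_1\varepsilon\kappa^{-2}J_k+N_1 .
\end{align*}
Fix $\varepsilon=\varepsilon(d,\delta,\|b\|)\in(0,1/2]$ with $N_1\varepsilon\kappa^{-2}\le1/2$. Then $J_k\le N$ by \eqref{eq_h}, and letting $k\to\infty$ gives $\int_\Omega h^{d+\varepsilon}\,dy\le N$. This is \eqref{eq_green} with
\[
q=\frac{d+\varepsilon}{d-1},\qquad p=\frac{d+\varepsilon}{1+\varepsilon}\in(d/2,d).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_abp}}]
Let $d_0=(d+\varepsilon)/(1+\varepsilon)$ be the exponent just found. By H\"older's inequality and $|\Omega|\le\diam(\Omega)^d$, the case $p=d_0$ implies the case $p>d_0$ with the same constant. So let $p=d_0$ and $R=\diam(\Omega)$.

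We show that, for every nonempty open set $U$ with $\overline U\subset\Omega$,
\begin{equation}\label{eq_U}
\sup_Uu\le\sup_{\partial U}u+NR^{2-d/p}\|(\cL u)_-\|_{L_p(U)} .
\end{equation}
Since $u\in C(\overline\Omega)$, estimate \eqref{eq_abp} then follows by taking $U=\{x\in\Omega:\dist(x,\partial\Omega)>1/j\}$ and letting $j\to\infty$.

\medskip\noindent\textbf{Step 1: Smooth $u$.}
Suppose that $u$ is smooth near $\overline U$. Let $\cL_n$ be the operators whose coefficients are the standard mollifications of $a$ and $bI_\Omega$ at scale $1/n$, and let $B\supset\Omega$ be a ball of radius $R$. Each $\cL_n$ satisfies \eqref{eq_assume} in $B$ and has a Green's function there by Remark \ref{rmk_exist}.

Let $v_n$ be the corresponding Green potential of $(\cL_nu)_-I_U$. Corollary \ref{cor_classical}, Theorem \ref{thm_green}, and H\"older's inequality give
\[
0\le v_n\le NR^{2-d/p}\|(\cL_nu)_-\|_{L_p(U)} .
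\]
Moreover, $\cL_n(u-v_n)\ge0$ in $U$, so $u-v_n\le\sup_{\partial U}u$ in $U$. This proves \eqref{eq_U} with $\cL_n$ in place of $\cL$. As $Du$ and $D^2u$ are bounded in $U$, we have $\cL_nu\to\cL u$ in $L_p(U)$, and \eqref{eq_U} follows.

\medskip\noindent\textbf{Step 2: General $u$.}
By Sobolev's embedding, $Du\in L_{dp/(d-p),\mathrm{loc}}(\Omega)$. Hence the mollifications $u_n$ of $u$ satisfy $u_n\to u$ uniformly on $\overline U$, $D^2u_n\to D^2u$ in $L_p(U)$, and
\[
\|b^iD_i(u_n-u)\|_{L_p(U)}\le\|b\|\,\|Du_n-Du\|_{L_{dp/(d-p)}(U)}\to0 .
\]
Thus $\cL u_n\to\cL u$ in $L_p(U)$. Applying Step 1 to $u_n$ and letting $n\to\infty$ gives \eqref{eq_U} for $u$.
\end{proof}

\end{document}
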